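\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,vmargin=30mm,hmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tX}{\widetilde X}

\title[Critical percolation on hierarchical lattices]{Scaling limits of resistances and random walks for critical percolation on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

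\begin{document}

\begin{abstract}
We study critical bond percolation on hierarchical lattices, such as the diamond and Wheatstone bridge lattices. We prove that the effective resistance across the $n$-th generation, conditioned to be finite and divided by $\lambda^n$ for a suitable $\lambda>1$, converges to a non-degenerate random variable. Up to a constant factor, the same limit arises from any i.i.d.\ positive resistors with a finite moment of some order greater than a threshold $\theta_c<1$. This threshold is optimal, and no condition on small resistances is needed. As applications, we obtain the power law for the conductivity above the critical point, and the quenched convergence of the simple random walk on the critical cluster to a diffusion.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
A critical percolation cluster remains random at every scale. Its effective resistance is predicted to grow like a power of the size of the system, with a random prefactor whose law forgets the microscopic resistors. In this paper, we prove this prediction for bond percolation on hierarchical lattices. We then derive from it the conductivity exponent and the scaling limit of the simple random walk on the critical cluster.

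In 1976, Stinchcombe and Watson \cite{SW} proposed to compute the conductivity exponent by iterating a map on probability laws (see also Bernasconi \cite{Ber}). The map sends the law of one resistor to the law of the resistance of a small network of independent copies. On $\mathbb Z^d$ this is an approximation. It is exact on hierarchical lattices \cite{BO}, which are built by repeatedly substituting a fixed graph for every edge. The computation rests on the hypothesis that, at the percolation threshold, the rescaled iterates converge to a fixed law that does not depend on the initial one. In 1979, Kogut and Straley \cite{KS} observed that heavy-tailed resistors can change the exponent, and the crossover was later studied by Machta, Guyer and Moore \cite{MGM}.

Rigorous results mostly concern non-critical disorder, for which the limit is deterministic. Laws of large numbers were proved by Shneiberg \cite{Sh} and Wehr \cite{We}, and central limit theorems by Wehr and Woo \cite{WW}. At the threshold, Schenkel, Wehr and Wittwer \cite{SWW} gave in 2000 a computer-assisted proof that a non-trivial fixed law exists on the diamond lattice. To our knowledge, neither its uniqueness nor the convergence of the iterates to it has been proved. For distances with multiplicative weights, a related fixed point problem was solved by Khristoforov, Kleptsyn and Triestino \cite{KKT}.\medskip

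The same question stands in the way of the random walk. In 2010, Hambly and Kumagai \cite{HK} constructed a diffusion on the scaling limit of the critical cluster of the diamond lattice. Their edges carry configuration-dependent resistances, chosen to make successive networks compatible, so their construction does not cover the simple random walk. Recently, Neroli \cite{Ne} obtained diffusion limits on deterministic edge-substitution graphs, and also considered the exponential growth rate of the resistance of the critical diamond cluster. We do not claim the existence of this rate as new. The walk requires more, namely convergence of the resistance after division by a pure exponential.\medskip

We settle these problems for every generating graph satisfying conditions (H-1)--(H-3) of Section~\ref{sec:setting}.

More precisely, let $R_n$ be the resistance across the $n$-th generation at the critical point $p_c$, conditioned to be finite. Let $m$ be the derivative at $p_c$ of the crossing probability of the generating graph, and let $\rho$ be the resistance of that graph. We prove that there is $\lambda>m\vee\rho$ such that, in the natural coupling of the generations,
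\[
\lambda^{-n}R_n\longrightarrow W\quad\text{almost surely},
\]
where $W$ is positive, finite and non-constant (Theorem~\ref{thm:main}). If the unit resistors are replaced by i.i.d.\ positive resistors with a finite moment of some order
\[
\theta>\theta_c:=\frac{\log m}{\log\lambda},
\]
then the limit is a constant multiple of $W$, and $\theta_c$ cannot be lowered (Theorem~\ref{thm:univ}). Above $p_c$, the conductivity is comparable to $(p-p_c)^\tau$ with $\tau=\log(\lambda/\rho)/\log m$ (Theorem~\ref{thm:cond}). Finally, for almost every critical cluster, the simple random walk converges to a diffusion (Theorem~\ref{thm:walk}).\medskip

The method comes from the work of Cao, Jiao and Qiu \cite{CJQ} on nested fractals with i.i.d.\ $p$-resistance forms. They show that the energy of a harmonic function is spread over many cells, and deduce concentration from the Efron--Stein inequality. They identify the limit by following the extreme ratios of two successive iterates, as in Peirone's theorem \cite{Pe}. Their randomness sits at the smallest scale only. At criticality new randomness enters at every scale, and $R_n$ does not concentrate. We therefore run their concentration argument conditionally on the first $k$ generations of the cluster, and apply it to the ratio $R_{n+1}/R_n$.

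The extreme values of this ratio are governed by rare clusters, so we replace them with extreme averages over a family of tilted laws. A resampling lemma (Lemma~\ref{lem:resample}) shows that the energy sees each cell through one of these tilts. All the tilts dominate a common measure, and a Doeblin argument contracts the gap between the two extremes. The strategy of improving two comparison constants until they meet is also that of Gwynne and Miller \cite{GM}.\medskip

Here is the plan of the paper.

Section 2 describes the lattices, the networks and the coupling of the generations, and ends with the four theorems.

Sections 3 and 4 contain the estimates. In Section 3, we bound all moments of the resistance divided by its mean. In Section 4, we prove the resampling lemma, the spreading of the energy and the conditional concentration.

In Section 5, we prove that $\lambda^{-n}R_n$ converges. Section 6 extends this to random resistors.

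The two applications follow: the conductivity exponent in Section 7, and the random walk in Section 8.

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$. For $x>0$, we set $\br x:=x\vee x^{-1}$.

\section{Hierarchical lattices and critical percolation}\label{sec:setting}
In this section, we fix the setting and collect some facts about electrical networks. The theorems are stated at the end.

\subsection{Hierarchical lattices}
Let $H$ be a finite connected graph without loops, with edge set $I=\{1,\ldots,N\}$ and two distinct vertices $o_1,o_2$, called the \emph{terminals}. Multiple edges are allowed. We assume the following.\smallskip

\noindent(H-1): (\textbf{Length}) The terminals are not adjacent.\smallskip

\noindent(H-2): (\textbf{Width}) No single edge separates the terminals.\smallskip

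\noindent(H-3): (\textbf{Symmetry}) Some automorphism of $H$ exchanges the terminals.\smallskip

Let $H_0$ be one edge joining $o_1$ to $o_2$. We obtain $H_{n+1}$ from $H_n$ by replacing each edge with a copy of $H$, whose terminals are glued to the endpoints of that edge. The vertex sets $V_n$ of $H_n$ increase. The edges of $H_n$ are labelled by the words in $I^n$, and we put $I^*=\bigcup_{n\ge0}I^n$. For $w\in I^k$ and $n\geq k$, the \emph{cell} $w$ of $H_n$ consists of the edges $wv$, $v\in I^{n-k}$. It meets the rest of $H_n$ only at the endpoints of $w$.

The diamond lattice corresponds to a $4$-cycle with opposite terminals. Joining its other two vertices by an edge gives the Wheatstone bridge.

\subsection{Electrical networks}
Consider a finite graph with edge set $E$ and two terminals that are connected to each other. Given resistances $x\in(0,\infty)^E$, let $\cR(x)$ be the effective resistance between the terminals, and let $(\iota_e)_{e\in E}$ be the unit current flow. The \emph{energy proportions}
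\[
A_e(x):=\frac{x_e\iota_e^2}{\cR(x)},\qquad e\in E,
\]
sum to $1$, and do not change when $x$ is multiplied by a constant. An edge is \emph{red} if its removal disconnects the terminals.

By the Thomson and Dirichlet principles (see \cite[Chapter 2]{LP}), $\cR$ is nondecreasing, homogeneous of degree one and concave in $(x_e)$, while $1/\cR$ is concave in $(1/x_e)$. If an edge is replaced by a two-terminal network, that network acts as a single resistor, and energy proportions multiply.

\begin{lemma}\label{lem:network}
Let $x,x'\in(0,\infty)^E$ and $e\in E$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle\frac{\cR(x')}{\cR(x)}\le\sum_{h\in E}A_h(x)\frac{x'_h}{x_h}$ \ and \ $\displaystyle\frac{\cR(x)}{\cR(x')}\le\sum_{h\in E}A_h(x)\frac{x_h}{x'_h}$.
\item If $x'$ differs from $x$ only at $e$, and $t=x'_e/x_e$, then
\[
\br t^{-1}A_e(x)\le A_e(x')\le\br tA_e(x),\qquad |\log\cR(x')-\log\cR(x)|\le\br tA_e(x).
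\]
\item $\sum_{h\text{ red}}x_h\le\cR(x)\le x_e\one_{\{e\text{ red}\}}+\sum_{h\ne e}x_h$.
\item If the terminals are not adjacent, then
\[
\frac1{\cR(x)}\le\sum_{h\ne e}\frac1{x_h},\qquad A_e(x)\le1-\frac{\min_hx_h}{(\#E)^2\max_hx_h}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a). Use the current and the potential of $x$ as competitors in the Thomson and Dirichlet principles for $x'$.

(b). By (a),
\[
-\log\big(1+A_e(x)(t^{-1}-1)\big)\le\log\cR(x')-\log\cR(x)\le\log\big(1+A_e(x)(t-1)\big).
\]
This gives the last estimate, and shows that $A_e=\partial\log\cR/\partial\log x_e$. Since $\log\cR$ is concave in $x_e$, the ratio $A_e/x_e$ is nonincreasing in $x_e$. Since $-\log\cR$ is concave in $1/x_e$, the product $A_ex_e$ is nondecreasing in $x_e$. The bounds on $A_e(x')$ follow.

(c). A red edge carries unit current. For the upper bound, send a unit flow along a self-avoiding path, chosen to avoid $e$ if $e$ is not red.

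(d). The edges at the first terminal and the edges at the second terminal form two disjoint cuts, so one of these cuts avoids $e$. Its total conductance bounds $1/\cR(x)$. The unit current dissipates at least $\min_hx_h/\#E$ in this cut, while $\cR(x)\le\#E\max_hx_h$.
\end{proof}

For a set $G\subset I$ that connects the terminals of $H$, we write $\cR_G$ for the resistance function of $G$. We set $\rho:=\cR_I(\one)$.

\subsection{Critical percolation}\label{sec:perc}
Open each edge independently with probability $p$. A graph or a cell is \emph{crossed} if it contains an open path between its two ends. If $f(p)$ is the probability that $H$ is crossed, then $H_n$ is crossed with probability $f^n(p)$, the $n$-th iterate. By (H-1) and (H-2), $f'(0)=f'(1)=0$. By a theorem of Moore and Shannon \cite{MS}, $f$ then has a unique fixed point $p_c\in(0,1)$, with $f(p)<p$ on $(0,p_c)$, $f(p)>p$ on $(p_c,1)$, and
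\[
m:=f'(p_c)>1.
\]
For the diamond lattice, $p_c=(\sqrt5-1)/2$, $m=6-2\sqrt5$ and $\rho=1$.

Let $G$ be the set of open edges of $H$ at $p_c$ conditioned on a crossing, and let $G'$ be this set conditioned on no crossing. By Russo's formula, the mean number of red edges of $G$ is $m$. So is the mean number of \emph{pivotal} edges of $G'$, that is, of closed edges whose opening creates a crossing.

Attach i.i.d.\ marks $\xi_w$ to the words $w\in I^*$. The mark $\xi_w$ contains independent copies $G_w,G'_w$ of $G,G'$, together with any further randomness that we need. Let $\omega_\emptyset$ be an independent Bernoulli variable of parameter $p_c$, and define
\[
\omega_{wi}:=\begin{cases}\one_{\{i\in G_w\}}&\text{if }\omega_w=1,\\ \one_{\{i\in G'_w\}}&\text{if }\omega_w=0.\end{cases}
\]
We call $w$ open if $\omega_w=1$. Since $f(p_c)=p_c$, induction shows that $(\omega_w)_{w\in I^n}$ is critical percolation on $H_n$. Moreover, the cell $w$ is crossed in any later generation exactly when $w$ is open.

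\begin{definition}
A \emph{cell family} is a family $Z_w=F\big((\xi_{wv})_{v\in I^*}\big)$, $w\in I^*$, where $F$ is a fixed measurable function. We abbreviate $Z_\emptyset$ to $Z$. An \emph{input} is a cell family $(X_{0,w})$ with values in $(0,\infty)$. It is \emph{$L$-bounded} if $\br{X_0}\le L$ almost surely. Its \emph{iterates} are the cell families
\begin{equation}\label{eq:recursion}
X_{n+1,w}:=\cR_{G_w}\big((X_{n,wi})_{i\in G_w}\big),\qquad n\ge0.
\end{equation}
The iterates of the constant input $1$ are denoted by $R_{n,w}$.
\end{definition}

A closed cell carries no current. Hence, if $w\in I^k$ is open, the resistance across the cell $w$ of $H_n$, with unit resistors on the open edges, is $R_{n-k,w}$. In particular, $R_n$ has the law of the resistance of critical percolation on $H_n$ conditioned on a crossing.

Let $\cG_k:=\sigma(G_w:|w|<k)$. For any cell family, the variables $Z_w$, $w\in I^k$, are i.i.d.\ and independent of $\cG_k$. Let $\Gamma_k$ be the $\cG_k$-measurable subgraph of $H_k$ whose edges are the words $w_1\cdots w_k$ with $w_j\in G_{w_1\cdots w_{j-1}}$ for all $j$. Let $\cR_k$ be its resistance function, and set $A_w=0$ for $w\in I^k$ outside $\Gamma_k$. Then
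\begin{equation}\label{eq:semigroup}
X_{n+k}=\cR_k\big((X_{n,w})_{w\in I^k}\big).
\end{equation}
An edge $wi$ is red in $\Gamma_{k+1}$ exactly when $w$ is red in $\Gamma_k$ and $i$ is red in $G_w$. So the number $Q_k$ of red edges of $\Gamma_k$ is a Galton--Watson process with bounded offspring of mean $m$. Thus $\E Q_k=m^k$ and $\E Q_k^2\le Cm^{2k}$, and the Paley--Zygmund inequality gives
\begin{equation}\label{eq:red}
\PP(Q_k\ge m^k/2)\ge c\quad\text{for all }k\geq0.
\end{equation}
Given $\omega_\emptyset=0$, the same holds for the number of pivotal edges of $H_k$.

\subsection{Main theorems}
We begin with unit resistors.

\begin{theorem}\label{thm:main}
There are $\lambda>m\vee\rho$ and a non-constant random variable $W>0$, with $\E\br W^q<\infty$ for all $q\geq1$, such that $\lambda^{-n}R_n\to W$ almost surely and in every $L^q$, $1\le q<\infty$. Moreover,
\[
\big\|\log(\lambda^{-n}R_n)-\log W\big\|_2\le Ce^{-c\sqrt n},
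\]
and the limits $W_w:=\lim_n\lambda^{-n}R_{n,w}$ satisfy $\lambda W_w=\cR_{G_w}((W_{wi})_{i\in G_w})$.
\end{theorem}

Next, let $r$ be a random variable with values in $(0,\infty)$. Include in each mark an independent copy $r_w$ of $r$, and let $R^r_n$ be the iterates of the input $(r_w)$. This is the resistance across $H_n$ when the open edges carry i.i.d.\ resistors. Set $\theta_c:=\log m/\log\lambda\in(0,1)$.

\begin{theorem}\label{thm:univ}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\E r^\theta<\infty$ for some $\theta>\theta_c$, then there is a constant $c_r\in(0,\infty)$ such that $\lambda^{-n}R_n^r\to c_rW$ in probability.
\item If, in addition, $R^r_1$ has the law of $\lambda'r$ for some $\lambda'>0$, then $\lambda'=\lambda$ and $r$ has the law of $c_rW$.
\item If $\limsup_{t\to\infty}t^{\theta_c}\PP(r>t)=\infty$, then $(\lambda^{-n}R_n^r)_{n\ge0}$ is not tight. This is the case whenever $\E r^\theta=\infty$ for some $\theta<\theta_c$.
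\end{enumerate}
\end{theorem}

We do not decide the borderline case in which only the moment of order $\theta_c$ is assumed finite.

For $p\in[0,1]$, let $\cC_n(p)$ be the effective conductance across $H_n$ for percolation of parameter $p$ with unit resistors. It is $0$ if there is no crossing. By concavity and Jensen's inequality, $\rho^n\E\cC_n(p)$ is nonincreasing in $n$. Its limit $\sigma(p)$ is the \emph{conductivity}.

\begin{theorem}\label{thm:cond}
Let $\tau:=\log(\lambda/\rho)/\log m>0$. Then $\sigma(p)\asymp(p-p_c)^\tau$ for $p\in(p_c,1]$.
\end{theorem}

Finally, condition on $\omega_\emptyset=1$, and let $K_n$ be the open cluster of $o_1$ in $H_n$. Let $d_n$ be $\lambda^{-n}$ times the effective resistance metric of $K_n$, and let $(S^{(n)}_j)_{j\ge0}$ be the simple random walk on $K_n$ started at $o_1$. Let $\kappa\ge2$ be the Perron eigenvalue of the explicit matrix of Section~\ref{sec:mass}, and define $\mu_n(\{x\}):=\kappa^{-n}\deg_{K_n}(x)$.

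\begin{theorem}\label{thm:walk}
Almost surely, the following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(K_n,d_n,\mu_n,o_1)$ converges in the pointed Gromov--Hausdorff--Prokhorov sense to a compact space $(K,d,\mu,o_1)$, where $d$ is a resistance metric and $\mu$ is a finite measure of full support.
\item The Hunt process $S$ associated with $(K,d,\mu)$ and started at $o_1$ has continuous paths. All the spaces embed isometrically in one metric space, in such a way that the law of $\big(S^{(n)}_{\lfloor(\lambda\kappa)^nt\rfloor}\big)_{t\ge0}$ converges weakly to the law of $S$ in the Skorokhod topology.
\end{enumerate}
\end{theorem}

\section{Moment estimates}
Let $b_n:=\E R_n$. We show that $R_n$ is comparable to $b_n$ in every moment. Since $\br{R_1}\le N$, \eqref{eq:semigroup} gives $\br{R_{n+1}/R_n}\le N$. Together with the lower bound in Lemma~\ref{lem:network}(c), this yields
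\begin{equation}\label{eq:bn}
mb_n\le b_{n+1}\le Nb_n.
\end{equation}

\subsection{Positive moments}
We adapt the pair bound of \cite[Lemma 3.1]{CJQ}. The red edges now produce an additional term.

\begin{lemma}\label{lem:pos}
For every integer $q\ge1$, $\sup_n\E(R_n/b_n)^q<\infty$.
\end{lemma}
\begin{proof}
Let $q\geq2$. Applying Lemma~\ref{lem:network}(c) at an edge of largest resistance, we get
\[
\cR_G(x)^q\le\sum_{i\text{ red in }G}x_i^q+C_q\sum_{i\ne j}x_i^{q-1}x_j.
\]
By independence, $\E R_{n+1}^q\le m\E R_n^q+C_qN^2b_n\E R_n^{q-1}$. Dividing by $b_{n+1}^q\ge m^qb_n^q$,
\[
\E(R_{n+1}/b_{n+1})^q\le m^{1-q}\,\E(R_n/b_n)^q+C_qN^2\,\E(R_n/b_n)^{q-1}.
\]
As $m^{1-q}<1$, the lemma follows by induction on $q$.
\end{proof}

\subsection{Negative moments}
For the lower tail, we compare with subcritical percolation.

\begin{lemma}\label{lem:neg}
For every $q\ge1$, $\sup_n\E(b_n/R_n)^q<\infty$.
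\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pos} and the Paley--Zygmund inequality, there is $u_0\in(0,1)$ with $\PP(R_n<b_n/2)\le u_0$ for all $n$.

If each edge of $G$ is kept independently with probability $u$, the terminals remain connected with probability $g(u):=f(p_cu)/p_c$. For $\Gamma_k$, this probability is $g^k(u)$. Since $g(u)<u$ on $(0,1)$ and $g(u)\le Cu^2$, we have $g^k(u_0)\le C\exp(-c2^k)$.

Let $k\le n$. If the edges $w$ of $\Gamma_k$ with $R_{n-k,w}<b_{n-k}/2$ do not connect the terminals, then the other edges contain a cut, and $R_n\ge N^{-k}b_{n-k}/2\ge N^{-2k}b_n/2$. Therefore
\[
\PP\big(R_n<N^{-2k}b_n/2\big)\le C\exp(-c2^k).
\]
For $k>n$ the left side is zero, because $R_n\ge N^{-n}$ and $b_n\le N^n$. The lemma follows.
\end{proof}

The iterates of an $L$-bounded input satisfy $\br{X_n/R_n}\le L$, by monotonicity and homogeneity. Hence we have the following.

\begin{corollary}\label{cor:moments}
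For an $L$-bounded input and $q\ge1$, $\sup_n\E\br{X_n/b_n}^q\le C_qL^q$.
\end{corollary}

\section{Concentration estimates}
In this section, $X_{n,w}$ are the iterates of an $L$-bounded input, and constants may depend on $L$.

\subsection{Resampling one cell}
The energy proportion of a cell is correlated with everything inside the cell. However, it depends on the inside only through one resistance, and Lemma~\ref{lem:network}(b) limits this dependence.

\begin{definition}
Let $\Phi$ be the set of Borel functions $\phi$ on $(0,\infty)$ with $\br t^{-1}\le\phi(t)\le\br t$ for all $t$. For $s\in\{1,2\}$ and random variables $x>0$, $Z\ge0$ with $\E\br x^s<\infty$, set
\[
\cM_s(Z\mid x):=\sup_{\phi\in\Phi}\frac{\E[\phi(x)^sZ]}{\E[\phi(x)^s]}.
\]
\end{definition}

\begin{lemma}\label{lem:resample}
Let $(x_w,Z_w)$, $w\in I^k$, be independent copies of $(x,Z)$, independent of $\cG_k$. Let $A_w$ be the energy proportions of $\Gamma_k$ with resistances $(x_w)$. Then
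\[
\E\Big[\sum_{w\in I^k}A_w^sZ_w\Bigm|\cG_k\Big]\le\cM_s(Z\mid x)\,\E\Big[\sum_{w\in I^k}A_w^s\Bigm|\cG_k\Big].
\]
\end{lemma}
\begin{proof}
Fix $w$, and condition on $\cG_k$ and on $(x_v)_{v\ne w}$. Let $\alpha$ be the value that $A_w$ takes when $x_w=1$. By Lemma~\ref{lem:network}(b), $A_w=\alpha\,\phi(x_w)$ for some $\phi\in\Phi$. Both $\alpha$ and $\phi$ are determined by the conditioning, and $(x_w,Z_w)$ is independent of it. So the conditional mean of $A_w^sZ_w$ is at most $\cM_s(Z\mid x)$ times that of $A_w^s$. Now average over $(x_v)_{v\ne w}$ and sum over $w$.
\end{proof}

\subsection{Spreading of the energy}
Fix $n$. For $w\in I^k$ with $k\le n$, let $A_w$ be the energy proportion of $w$ in $\Gamma_k$ with resistances $(X_{n-k,v})_{v\in I^k}$. The next estimate is the counterpart of \cite[Proposition 4.3]{CJQ}.

\begin{proposition}\label{prop:spread}
There is $\gamma\in(0,1)$ such that $\E\sum_{w\in I^k}A_w^2\le\gamma^k$ for all $0\le k\le n$.
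\end{proposition}
\begin{proof}
Let $k<n$ and $j=n-k$. Put $x_w=X_{j,w}/b_j$. Let $Z_w$ be the sum of the squared energy proportions of the network $G_w$ with resistances $(X_{j-1,wi})_i$. Since energy proportions multiply, $\sum_iA_{wi}^2=A_w^2Z_w$ for $w\in I^k$. The sum $Z$ is at most the largest proportion, so Lemma~\ref{lem:network}(d) gives
\[
1-Z\ge\frac{\min_{i\in I}X_{j-1,i}}{N^2\max_{i\in I}X_{j-1,i}}.
\]
By Corollary~\ref{cor:moments}, there is $M$, independent of $j$, such that with probability at least $1/2$ the variable $x$ and all the $X_{j-1,i}/b_{j-1}$ lie in $[M^{-1},M]$. Consequently,
\[
\cM_2(Z\mid x)\le1-\frac{\E[\br x^{-2}(1-Z)]}{\E\br x^2}\le1-\frac1{2N^2M^4\,\E\br x^2}\le\gamma
\]
for some $\gamma<1$ independent of $j$. By Lemma~\ref{lem:resample}, $\E\sum_{I^{k+1}}A_w^2\le\gamma\,\E\sum_{I^k}A_w^2$.
\end{proof}

\subsection{Concentration given the first generations}
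Recall the Efron--Stein inequality \cite{ES}. If $F\in L^2$ is a function of finitely many independent variables, and $F^{(w)}$ is obtained by replacing the $w$-th variable with an independent copy, then $\operatorname{Var}F\le\frac12\sum_w\E(F-F^{(w)})^2$.

\begin{theorem}\label{thm:conc}
For all $n,k\ge0$, $\big\|\log X_{n+k}-\E[\log X_{n+k}\mid\cG_k]\big\|_2\le C\gamma^{k/2}$.
\end{theorem}
\begin{proof}
Let $x_w=X_{n,w}/b_n$ for $w\in I^k$, let $x'_w$ be independent copies, and let $A_w$ be the energy proportions of $\Gamma_k$ with resistances $(x_w)$. By \eqref{eq:semigroup}, $\log X_{n+k}=\log b_n+\log\cR_k((x_w))$. The Efron--Stein inequality, applied conditionally on $\cG_k$, and Lemma~\ref{lem:network}(b) give
\[
\E\operatorname{Var}(\log X_{n+k}\mid\cG_k)\le\frac12\,\E\sum_{w\in I^k}A_w^2Z_w,\qquad Z_w:=\br{x_w}^2\br{x'_w}^2.
\]
By Corollary~\ref{cor:moments}, $\cM_2(Z\mid x)\le\E\br x^4\,\E\br x^2/\E\br x^{-2}\le C$. We conclude by Lemma~\ref{lem:resample} and Proposition~\ref{prop:spread}.
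\end{proof}

\section{Convergence of resistances}
We first show that the ratio of two systems of iterates becomes deterministic. Theorem~\ref{thm:main} then follows by comparing $R_{n+1}$ with $R_n$.

\subsection{Contraction of ratios}

\begin{proposition}\label{prop:ratio}
For every $L$-bounded input there is $c_X\in[L^{-1},L]$ such that
\[
\big\|\log(X_n/R_n)-\log c_X\big\|_2\le Ce^{-c\sqrt n}\quad\text{for }n\ge0,
\]
where $c$ and $C$ depend only on $H$ and $L$.
\end{proposition}
\begin{proof}
Put $D_n=\log(X_n/R_n)$ and $x_n=R_n/b_n$, and define
\[
\Lambda_n^\pm:=\log\cM_1(e^{\pm D_n}\mid x_n),\qquad s_n:=\Lambda_n^++\Lambda_n^-.
\]
Both $D_n$ and $\Lambda_n^\pm$ lie in $[-\log L,\log L]$.\smallskip

\noindent\textit{Step 1.} Fix $n,k\ge0$, and let $\bar D:=\E[D_{n+k}\mid\cG_k]$. We claim that
\begin{equation}\label{eq:sandwich}
-\Lambda_n^-\le\bar D\le\Lambda_n^+\quad\text{a.s.},\qquad\|D_{n+k}-\bar D\|_2\le C\gamma^{k/2}.
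\end{equation}
Let $A_w$ be the energy proportions of $\Gamma_k$ with resistances $(R_{n,w})$, and let $D_{n,w}=\log(X_{n,w}/R_{n,w})$. By \eqref{eq:semigroup} and Lemma~\ref{lem:network}(a),
\[
e^{\pm D_{n+k}}\le\sum_{w\in I^k}A_we^{\pm D_{n,w}}.
\]
As $\sum_wA_w=1$, Lemma~\ref{lem:resample} gives $\E[e^{\pm D_{n+k}}\mid\cG_k]\le e^{\Lambda_n^\pm}$. Jensen's inequality proves the first claim, which also shows that $s_n\ge0$. The second claim is Theorem~\ref{thm:conc}, applied to both $X$ and $R$.\smallskip

\noindent\textit{Step 2.} We show that there is $c_1\in(0,1)$ with
\begin{equation}\label{eq:contract}
s_{n+k}\le(1-c_1)s_n+C\gamma^{k/2}\quad\text{for all }n,k\ge0.
\end{equation}
For $\phi\in\Phi$, write $\E^\phi Z:=\E[\phi(x_{n+k})Z]/\E\phi(x_{n+k})$. By Corollary~\ref{cor:moments}, every $Z\ge0$ satisfies
\begin{equation}\label{eq:tilt}
c\,\E\big[\br{x_{n+k}}^{-1}Z\big]\le\E^\phi Z\le C\|Z\|_2,
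\end{equation}
uniformly in $\phi$, $n$ and $k$. On $[-2\log L,2\log L]$, the derivative of the exponential lies between $L^{-2}$ and $L^2$. Since $\Lambda_n^\pm\mp\bar D\ge0$, it follows that
\[
e^{\pm D_{n+k}-\Lambda_n^\pm}\le1-L^{-2}(\Lambda_n^\pm\mp\bar D)+L^2|D_{n+k}-\bar D|.
\]
Apply $\E^\phi$, use \eqref{eq:sandwich} and \eqref{eq:tilt}, and take the supremum over $\phi$. With $\log(1+y)\le y$, we obtain
\[
\Lambda_{n+k}^\pm\le\Lambda_n^\pm-c\,\E\big[\br{x_{n+k}}^{-1}(\Lambda_n^\pm\mp\bar D)\big]+C\gamma^{k/2}.
\]
When the two inequalities are added, $\bar D$ cancels. As $\E\br{x_{n+k}}^{-1}\ge c$, this proves \eqref{eq:contract}.\smallskip

\noindent\textit{Step 3.} Given $n$, take $k=\lfloor\sqrt n\rfloor$ and apply \eqref{eq:contract} $k$ times, starting from $n-k^2$. This gives
\[
s_n\le2(1-c_1)^k\log L+Cc_1^{-1}\gamma^{k/2}\le Ce^{-c\sqrt n}.
\]
By \eqref{eq:sandwich}, for all $j\ge2n$,
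\[
\|D_j-\Lambda_n^+\|_2\le s_n+C\gamma^{n/2}\le Ce^{-c\sqrt n}.
\]
Taking $j$ large shows that $|\Lambda_{n'}^+-\Lambda_n^+|\le Ce^{-c\sqrt n}$ for $n'\ge n$. Let $\log c_X$ be the limit of $\Lambda_n^+$. The last display with $n=\lfloor j/2\rfloor$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The input $X_{0,w}=R_{1,w}$ is $N$-bounded, and its iterates are $X_n=R_{n+1}$. Let $\lambda$ be the constant $c_X$ of Proposition~\ref{prop:ratio}. Then
\begin{equation}\label{eq:increments}
\Big\|\log\frac{R_{n+1}}{\lambda R_n}\Big\|_2\le Ce^{-c\sqrt n}.
\end{equation}
The right side is summable. So $\log(\lambda^{-n}R_n)$ converges to a finite limit $\log W$, almost surely and in $L^2$, at the stated rate.

Both $\log(R_n/b_n)$ and $\log(R_n/\lambda^n)$ are bounded in $L^2$, so $b_n\asymp\lambda^n$. By Corollary~\ref{cor:moments},
\begin{equation}\label{eq:allmoments}
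\sup_n\E\br{\lambda^{-n}R_n}^q<\infty\quad\text{for all }q\ge1.
\end{equation}
This gives the moments of $W$ and the convergence in $L^q$. Passing to the limit in \eqref{eq:recursion} gives the equation for $W_w$.

Since $G=I$ with positive probability, and $I$ has no red edge by (H-2), this equation and Lemma~\ref{lem:network}(c) give $\lambda\E W>m\E W$. Thus $\lambda>m$.

Next, a shortest path $P$ between the terminals of $H$ satisfies $\cR_P(\one)>\rho$. Otherwise the unit flow along $P$ would be the current flow of $H$. All other edges would then join vertices of equal potential, and each edge of $P$ would separate the terminals, contrary to (H-2). As $G=P$ with positive probability, $R_1$ is not constant and $\E R_1^{-1}<\rho^{-1}$. The equation for $W$ then shows that $W$ is not constant. Finally, the second inequality of Lemma~\ref{lem:network}(a) with $x=\one$ gives $\lambda^{-1}\E W^{-1}\le\E R_1^{-1}\,\E W^{-1}$, so $\lambda>\rho$.
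\end{proof}

\subsection{Resistances inside a cluster}
The applications need a bound that is uniform over all cells. Define
\[
W_w^*:=\sup_{n\ge0}\lambda^{-n}R_{n,w},\qquad\delta_k:=N\sum_{j>k}\lambda^{-j}\max_{w\in I^j}W_w^*.
\]
We write $d_l$ for $\lambda^{-l}$ times the effective resistance in the open subgraph of $H_l$. It is a metric on each cluster.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, $\delta_0<\infty$ and $\delta_k\to0$.
\item Let $w\in I^k$ and $n\ge k$. Suppose that a vertex $x$ of the cell $w$ of $H_n$ is joined to an endpoint of $w$ by an open path inside the cell. Then $w$ has an endpoint $\pi(x)$, joined to $x$ inside the cell, such that $d_l(x,\pi(x))\le\delta_k$ for all $l\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a). The variables in \eqref{eq:increments} are uniformly bounded. By \eqref{eq:allmoments} and H\"older's inequality, $\|\lambda^{-n-1}R_{n+1}-\lambda^{-n}R_n\|_q\le C_qe^{-c\sqrt n/q}$. So $W^*\in L^q$ for every finite $q$. Taking $q$ large, we get $\E\max_{I^j}W_w^*\le N^{j/q}\|W^*\|_q\le C\lambda^{j/2}$. Hence $\E\delta_0<\infty$.

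(b). Suppose that $x\in V_j\setminus V_{j-1}$ with $j>k$. Then $x$ is an interior vertex of the copy of $H$ that replaces some $v\in I^{j-1}$. The open path meets an endpoint $x'$ of $v$ before leaving the cell $v$. So $x$ is joined to $x'$ by at most $N$ open edges $vi$ of $H_j$. In $H_l$, the cell $vi$ has resistance $R_{l-j,vi}\le\lambda^{l-j}W^*_{vi}$. Therefore $d_l(x,x')\le N\lambda^{-j}\max_{I^j}W^*$. Repeat the argument with $x'\in V_{j-1}$ until $V_k$ is reached.
\end{proof}

\section{Random resistors}
In this section, we prove Theorem~\ref{thm:univ} by reducing it to bounded inputs. For any input, we write $\tX_{n,w}:=\lambda^{-n}X_{n,w}$.

\subsection{Stability of the recursion}
The first lemma shows that errors made at different generations add up without being amplified.

\begin{lemma}\label{lem:stable}
Let $(X_{0,w})$ be an $L$-bounded input. Let $B_{j,w}>0$ and $\zeta_{j,w}\ge0$ be cell families with $B_{0,w}=X_{0,w}$. There is $C$, depending only on $H$, such that the following statements hold.
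\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B_{j+1,w}\le\lambda^{-1}\cR_{G_w}((B_{j,wi})_i)+\zeta_{j+1,w}$ for all $j$ and $w$, then
\[
\E\big(B_n/\tX_n-1\big)_+\le CL^3\sum_{j=1}^n\|\zeta_j\|_2.
\]
\item If $1/B_{j+1,w}\le\lambda/\cR_{G_w}((B_{j,wi})_i)+\zeta_{j+1,w}$ for all $j$ and $w$, then the same bound holds for $\E(\tX_n/B_n-1)_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_w$, $|w|\le n$, be as in Proposition~\ref{prop:spread}. Under the hypothesis of (a), apply the first inequality of Lemma~\ref{lem:network}(a) in each network $G_w$, with $x=(\tX_{j,wi})_i$ and $x'=(B_{j,wi})_i$. Since energy proportions multiply, we get
\[
\frac{B_n}{\tX_n}\le1+\sum_{j=1}^n\sum_{w\in I^{n-j}}A_w\frac{\zeta_{j,w}}{\tX_{j,w}}.
\]
By Lemma~\ref{lem:resample}, the mean of the $j$-th inner sum is at most
\[
\frac{\E\big[\br{\tX_j}^2\zeta_j\big]}{\E\br{\tX_j}^{-1}}\le CL^3\|\zeta_j\|_2,
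\]
where we used $\br{\tX_j}\le L\br{\lambda^{-j}R_j}$ and \eqref{eq:allmoments}. For (b), use the second inequality of Lemma~\ref{lem:network}(a). This replaces $\zeta_{j,w}/\tX_{j,w}$ by $\zeta_{j,w}\tX_{j,w}$, and the rest is unchanged.
\end{proof}

\subsection{Tail estimates}
From now on in this section, the input is $X_{0,w}=r_w$.

\begin{lemma}\label{lem:tails}
If $\E r^\theta<\infty$ for some $\theta>\theta_c$, then there are $\eta>0$ and $C<\infty$ such that
\[
\PP\big(\br{\tX_j}>e^{\eta j}\big)\le Ce^{-10\eta j}\quad\text{for }j\ge0.
\]
\end{lemma}
\begin{proof}
We may assume $\theta\le1$. Since $m\lambda^{-\theta}<1$, we can choose $\eta>0$ with $m\lambda^{-\theta}\le e^{-11\eta}$.\smallskip

\noindent\textit{Step 1: large resistances.} Let $\psi(t)=t^{11}\wedge t^\theta$. This function is increasing. It satisfies $\psi(st)\le s^\theta\psi(t)$ for $s\le1$, and $\psi(t+t')\le2^{11}(\psi(t)+\psi(t'))$.

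Let $k\geq1$, and let $x_w>0$, $w\in I^k$, be i.i.d.\ and independent of $\cG_k$. Put $\Psi=\E\psi(x_w)$ and $y=e^{-\eta k}\lambda^{-k}\cR_k(x)$. If all $x_w\le1$, then Lemma~\ref{lem:network}(a) and Jensen's inequality give
\[
\psi(y)\le y^{11}\le e^{-11\eta k}(\lambda^{-k}R_k)^{11}\sum_{w\in I^k}A_w(\one)\psi(x_w).
\]
Here $R_k$ and $A_w(\one)$ are $\cG_k$-measurable. If $x_w>1$ for some $w$, then Lemma~\ref{lem:network}(c) gives
\[
\psi(y)\le2^{11}\lambda^{-\theta k}\psi(x_w)\one_{\{w\text{ red}\}}+C_k\sum_{v\ne w}\psi(x_v).
\]
Multiply the last inequality by $\one_{\{x_w>1\}}$ and sum over $w$. Using $\PP(x_w>1)\le\Psi$, independence and \eqref{eq:allmoments}, we find
\[
\E\psi(y)\le C\big(e^{-11\eta k}+m^k\lambda^{-\theta k}\big)\Psi+C'_k\Psi^2\le2Ce^{-11\eta k}\Psi+C_k'\Psi^2,
\]
with $C$ independent of $k$. Fix $k$ so that $4Ce^{-\eta k}\le1$. There is then $\Psi_*>0$ such that
\begin{equation}\label{eq:Psi}
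\Psi\le\Psi_*\quad\Longrightarrow\quad\E\psi(y)\le e^{-10\eta k}\Psi.
\end{equation}

Set $\Psi_j=\E\psi\big(\tX_j/(Te^{\eta j})\big)$. Each $\tX_j$ has a finite moment of order $\theta$, so we can choose $T\geq1$ with $\Psi_j\le\Psi_*$ for $0\le j<k$. By \eqref{eq:semigroup} and \eqref{eq:Psi}, $\Psi_{j+k}\le e^{-10\eta k}\Psi_j$ for all $j$. Hence
\[
\PP(\tX_j>e^{\eta j})\le T^{11}\Psi_j\le Ce^{-10\eta j}.
\]

\noindent\textit{Step 2: small resistances.} Now let $\psi(t)=t^{11}\wedge1$, regard the $x_w$ as conductances, and put $y=e^{-\eta k}\lambda^k/\cR_k((1/x_w)_w)$. If all $x_w\le1$, the second inequality of Lemma~\ref{lem:network}(a) gives the same bound as before, with $\lambda^k/R_k$ in place of $\lambda^{-k}R_k$. If $x_w>1$, then Lemma~\ref{lem:network}(d) gives $\psi(y)\le C_k\sum_{v\ne w}\psi(x_v)$, with no term for red edges. So \eqref{eq:Psi} holds again for suitable $k$ and $\Psi_*$. For fixed $j$, dominated convergence shows that $\E\psi(1/(Te^{\eta j}\tX_j))\to0$ as $T\to\infty$. We conclude as in Step 1.
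\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
(a). Let $B_{j,w}$ be the point of $[e^{-\eta j},e^{\eta j}]$ closest to $\tX_{j,w}$. Let $\zeta_{j+1,w}=0$ if $B_{j+1,w}=\tX_{j+1,w}$ and $B_{j,wi}=\tX_{j,wi}$ for all $i\in I$, and let $\zeta_{j+1,w}=e^{\eta(j+1)}$ otherwise. Then both recursive inequalities of Lemma~\ref{lem:stable} hold. By Lemma~\ref{lem:tails}, $\|\zeta_j\|_2\le Ce^{-4\eta j}$.

Fix $J$, and let $\tX^J_n$ be the rescaled iterates of the $e^{\eta J}$-bounded input $(B_{J,w})$. Lemma~\ref{lem:stable}, applied to $B_{J+j,w}$ and $\zeta_{J+j,w}$, gives
\[
\E\big|\log(B_{J+n}/\tX^J_n)\big|\le Ce^{3\eta J}\sum_{j>J}e^{-4\eta j}\le Ce^{-\eta J}\quad\text{for all }n.
\]
By Proposition~\ref{prop:ratio} and Theorem~\ref{thm:main}, $\log\tX_n^J\to\log(c_JW)$ in $L^2$ for some constant $c_J>0$. Therefore
\[
\limsup_{n\to\infty}\E\big|\log(B_n/W)-\log c_J\big|\le Ce^{-\eta J}.
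\]
It follows that $(\log c_J)$ is a Cauchy sequence. If $\log c_r$ is its limit, then $B_n\to c_rW$ in probability. Finally, $\PP(B_n\ne\tX_n)\to0$ by Lemma~\ref{lem:tails}.

(b). By induction, $\lambda^{-n}R_n^r$ has the law of $(\lambda'/\lambda)^nr$. Now apply (a).

(c). Choose $t_l\to\infty$ with $t_l^{\theta_c}\PP(r>t_l)\to\infty$, and let $n_l$ be the least integer with $m^{n_l}\PP(r>t_l)\ge1$. Then $m^{n_l}=o(t_l^{\theta_c})$, that is, $\lambda^{n_l}=o(t_l)$. By \eqref{eq:red}, with probability at least $c(1-e^{-1/2})$ some red edge of $\Gamma_{n_l}$ has resistance greater than $t_l$. On this event $R^r_{n_l}>t_l$, so tightness fails. For the last assertion, note that the bound $\PP(r>t)\le Ct^{-\theta_c}$ makes all moments of order $\theta<\theta_c$ finite.
\end{proof}

\section{The conductivity exponent}
Fix $p\in(p_c,1]$, and let $n\geq1$ be the integer with $m^{-n}\le p-p_c<m^{1-n}$. Then $(p-p_c)^\tau\asymp(\rho/\lambda)^n$. So Theorem~\ref{thm:cond} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower} below, in which the constants do not depend on $p$.

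Let $p_j=f^j(p)$, and let $G^j$ be the set of open edges of $H$ at parameter $p_j$, conditioned on a crossing. Given that $H_{j+1}$ is crossed, the set of its crossed first-generation cells has the law of $G^j$. Given this set, the resistances of these cells are independent, each distributed as the resistance of $H_j$ conditioned on a crossing.

\subsection{The upper bound}
Up to generation $n$, the system is a summable perturbation of the critical one.

\begin{proposition}\label{prop:upper}
$\sigma(p)\le C(\rho/\lambda)^n$.
\end{proposition}
\begin{proof}
Let $\varepsilon_j=p_j-p_c$. We first check that
\begin{equation}\label{eq:eps}
\varepsilon_j\le Cm^j\varepsilon_0\le Cm^{j-n}\quad\text{for all }j\ge0.
\end{equation}
There is $\varepsilon_*>0$ such that $\frac{1+m}2\varepsilon_j\le\varepsilon_{j+1}\le m\varepsilon_j(1+C\varepsilon_j)$ whenever $\varepsilon_j\le\varepsilon_*$. Let $j_*$ be the first index with $\varepsilon_{j_*}>\varepsilon_*$. The left inequality bounds $\sum_{j<j_*}\varepsilon_j$, and the right one then gives \eqref{eq:eps} for $j\le j_*$. For $j>j_*$, use $\varepsilon_j\le1\le\varepsilon_{j_*}/\varepsilon_*$.

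The law of $G^j$ is a Lipschitz function of $p_j\in[p_c,1]$. So we can include in each mark copies $G_w^j$ of $G^j$ with $\PP(G_w^j\ne G_w)\le C\varepsilon_j$. Define $Y_{0,w}=1$ and
\[
Y_{j+1,w}=\lambda\big/\cR_{G_w^j}\big((1/Y_{j,wi})_i\big).
\]
Then $Y_j$ has the law of $\lambda^j\cC_j(p)$ conditioned on a crossing. The hypothesis of Lemma~\ref{lem:stable}(b) holds for the input $1$, with $B_{j,w}=1/Y_{j,w}$ and
\[
\zeta_{j+1,w}=\lambda\one_{\{G_w^j\ne G_w\}}\sum_{i\in I}Y_{j,wi}.
\]
By independence, $\|\zeta_{j+1}\|_2\le C\varepsilon_j^{1/2}\|Y_j\|_2$. Hence
\begin{equation}\label{eq:Y}
\E[Y_l\lambda^{-l}R_l]\le1+C\sum_{j<l}\varepsilon_j^{1/2}\|Y_j\|_2.
\end{equation}

Lemma~\ref{lem:network}(d), applied at an edge of largest conductance, gives $Y_{j+1}^2\le C\max_{i\ne i'}Y_{j,i}Y_{j,i'}$. Using this twice, and then the Cauchy--Schwarz inequality and \eqref{eq:allmoments}, we obtain
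\[
\|Y_{l+2}\|_2\le C\,\E Y_{l+1}\le C\big(\E Y_l^{1/2}\big)^2\le C\,\E[Y_l\lambda^{-l}R_l].
\]
Since $Y_0$ and $Y_1$ are bounded, \eqref{eq:Y} yields $\|Y_l\|_2\le C+C\sum_{j<l}\varepsilon_j^{1/2}\|Y_j\|_2$ for all $l$. By \eqref{eq:eps}, $\sum_{j<n}\varepsilon_j^{1/2}\le C$, so the discrete Gronwall inequality gives $\|Y_n\|_2\le C$. Finally, $\sigma(p)\le\rho^n\E\cC_n(p)\le(\rho/\lambda)^n\E Y_n$.
\end{proof}

\subsection{The lower bound}
We start with the qualitative statement.

\begin{lemma}\label{lem:positive}
$\sigma(p)>0$ for every $p>p_c$.
\end{lemma}
\begin{proof}
Let $a_j$ be the mean resistance of $H_j$ conditioned on a crossing. By concavity,
\[
a_{j+1}\le a_j\,\E\cR_{G^j}(\one)\le a_j\big(\rho+N\PP(G^j\ne I)\big).
\]
We have $\PP(G^j\ne I)\le N(1-p_j)/p_c$. This is summable, because $p_j\to1$ and $f'(1)=0$. Thus $a_j\le C_p\rho^j$, and $\E\cC_j(p)\ge p_j/a_j\ge p_c\rho^{-j}/C_p$.
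\end{proof}

\begin{proposition}\label{prop:lower}
$\sigma(p)\ge c(\rho/\lambda)^n$.
\end{proposition}
\begin{proof}
Obtain percolation of parameter $p$ on $H_n$ from the critical configuration, by opening each closed edge independently with probability $(p-p_c)/(1-p_c)\ge m^{-n}$. Let $F$ be the event that $\omega_\emptyset=0$ and that some pivotal edge gets opened. By \eqref{eq:red} for pivotal edges, $\PP(F)\ge c_1$, where $c_1>0$ does not depend on $p$.

On $F$, the opened edge joins the critical cluster of $o_1$ to that of $o_2$. By Lemma~\ref{lem:chain}(b) with $k=0$, the resistance between the terminals is then at most $2\lambda^n\delta_0+1$. On the disjoint event $\{\omega_\emptyset=1\}$, it is at most $\lambda^nW^*$. Choose $M$ such that $\PP(2\delta_0+1>M)+\PP(W^*>M)\le c_1/2$. Then
\[
\PP\big(\cC_n(p)\ge M^{-1}\lambda^{-n}\big)\ge p':=p_c+c_1/2.
\]
Now $\cC_{n+k}(p)$ is the conductance of $H_k$ with i.i.d.\ edge conductances distributed as $\cC_n(p)$. By monotonicity, $\E\cC_{n+k}(p)\ge M^{-1}\lambda^{-n}\E\cC_k(p')$. Multiplying by $\rho^{n+k}$ and letting $k\to\infty$ gives $\sigma(p)\ge M^{-1}\sigma(p')(\rho/\lambda)^n$. We conclude by Lemma~\ref{lem:positive}.
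\end{proof}

\section{Convergence of random walks}
In this section, we condition on $\omega_\emptyset=1$ and prove Theorem~\ref{thm:walk}. We treat the metrics first, then the measures, and then the processes.

\subsection{Convergence of metrics}
Two vertices of $V_k$ are connected in $H_n$, $n\geq k$, exactly when they are connected in $H_k$. So $K_n\cap V_k=K_k$. On $K_k$, the metric $d_n$ is the effective resistance of the graph $K_k$ with edge resistances $\lambda^{-n}R_{n-k,w}$. By Theorem~\ref{thm:main}, almost surely these converge to $\lambda^{-k}W_w\in(0,\infty)$ for all $k$ and $w$. Hence
\[
d(x,y):=\lim_{n\to\infty}d_n(x,y),\qquad x,y\in\bigcup_{k\ge0}K_k,
\]
exists, and its restriction to each $K_k$ is the effective resistance of a finite network. So $d$ is a resistance metric, and so is its extension to the completion $K$ (see \cite[Section 2.3]{Ki}).

\begin{lemma}\label{lem:metric}
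Almost surely, $K$ is compact, $K_n$ is $\delta_n$-dense in $K$, and
\[
\max_{x,y\in K_n}|d_n(x,y)-d(x,y)|\to0.
\]
\end{lemma}
\begin{proof}
Let $n\ge k$. By Lemma~\ref{lem:chain}(b), each $x\in K_n$ is within distance $\delta_k$ of one and the same point of $K_k$ in both $d_n$ and $d$. So the finite set $K_k$ is $\delta_k$-dense in $K$, and $K$ is compact by Lemma~\ref{lem:chain}(a). Moreover,
\[
\max_{K_n\times K_n}|d_n-d|\le4\delta_k+\max_{K_k\times K_k}|d_n-d|.
\]
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Convergence of measures}\label{sec:mass}
We count edges with a multitype branching process, as Hambly and Kumagai \cite{HK} do for the diamond lattice.

Fix a word $w$ and declare some of its endpoints to be \emph{sources}: both endpoints if $w$ is open, and one endpoint if $w$ is closed. A vertex of the cell $w$ is \emph{wet} if an open path inside the cell joins it to a source. This property does not change from one generation to the next. An edge $wv$ has type $0$ if it is open and its endpoints are wet. It has type $i\in\{1,2\}$ if it is closed and has exactly $i$ wet endpoints. The remaining edges have no type, and neither do their descendants. By the construction of Section~\ref{sec:perc} and (H-3), the typed edges form a multitype Galton--Watson process with at most $N$ children per individual. It has the following properties.
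\begin{itemize}
\item Every typed edge has a typed child, namely any child at a wet endpoint. So the process never dies out.
\item An edge of type $0$ has at least two children of type $0$, by (H-1). With positive probability it also has a closed typed child, by (H-2).
\item A closed typed edge has a child of type $0$ with positive probability, and a child of type $1$ with positive probability. By (H-1), it suffices to open exactly one edge at a wet endpoint, or to open no edge, respectively.
\end{itemize}
So the mean matrix, restricted to the types that can descend from type $0$, is primitive, and these types include $1$. Let $\kappa\ge2$ be its Perron eigenvalue. By the Kesten--Stigum theorem \cite{KSt}, the number of edges of type $0$ in generation $j$, divided by $\kappa^j$, converges almost surely to a limit in $(0,\infty)$. This holds simultaneously for all words and all choices of sources.

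\begin{lemma}\label{lem:measure}
Almost surely, $\mu_n$ converges weakly on $K$ to a finite measure $\mu$ of full support.
\end{lemma}
\begin{proof}
Fix $k\ge1$. For $n\ge k$, split the edges of $K_n$ into \emph{pieces} $P_n$ as follows. Each open edge $w$ of $K_k$ gives one piece, consisting of all edges of $K_n$ in the cell $w$. Its anchor is either endpoint of $w$. Each closed $w\in I^k$ gives one piece for each of its endpoints that lies in $K_k$. This piece consists of the open edges joined to that endpoint inside the cell, and that endpoint is its anchor.

The finite set indexing the pieces does not depend on $n$. By the preceding discussion, each $\kappa^{-n}\#P_n$ converges to a limit in $(0,\infty)$. By Lemma~\ref{lem:chain}(b), every vertex of a piece is within $d$-distance $\delta_k+\lambda^{-k}W_w^*\le\delta_{k-1}$ of its anchor $z_P$.

The measure $\mu_n$ puts mass $\kappa^{-n}$ on each end of each edge. So $\mu_n(K)$ converges, and for $h\in C(K)$,
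\[
\Big|\int h\,d\mu_n-2\sum_P\kappa^{-n}\#P_n\,h(z_P)\Big|\le\mu_n(K)\sup_{d(x,y)\le\delta_{k-1}}|h(x)-h(y)|.
\]
Letting $n\to\infty$ and then $k\to\infty$ shows that $\int h\,d\mu_n$ converges. This defines $\mu$.

Each $x\in K_k$ is an endpoint of an open edge of $K_k$, and may be taken as the anchor of the corresponding piece. So the closed ball of radius $\delta_{k-1}$ around $x$ has positive $\mu$-measure. Since the sets $K_k$ increase to a dense set and $\delta_k\to0$, the support of $\mu$ is $K$.
\end{proof}

\subsection{Convergence of processes}
We use the compact case of a theorem of Croydon \cite[Theorem 1.2]{Cr}.

\begin{proposition}[Croydon]\label{prop:croydon}
Consider pointed compact spaces, each equipped with a resistance metric and a finite Borel measure of full support. Suppose that a sequence of such spaces converges to another such space in the pointed Gromov--Hausdorff--Prokhorov sense. Then all the spaces embed isometrically in one metric space, in such a way that the laws of the associated Hunt processes, started at the base points, converge weakly in the Skorokhod topology.
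\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Statement (1) follows from Lemmas~\ref{lem:metric} and~\ref{lem:measure}.

The resistance form of $(K_n,d_n)$ is $\lambda^n\sum_{\{x,y\}}(u(x)-u(y))^2$, where the sum runs over the edges of $K_n$. On $L^2(\mu_n)$, it generates the walk that jumps at rate $(\lambda\kappa)^n$ along a uniformly chosen edge. This is the process $S^{(n)}_{\Pi((\lambda\kappa)^nt)}$, where $\Pi$ is an independent Poisson process of rate one. By Proposition~\ref{prop:croydon}, it converges in law to $S$. Its jumps have $d_n$-length at most $\lambda^{-n}$, so $S$ has continuous paths. Since $\Pi(Tt)/T\to t$ locally uniformly in probability as $T\to\infty$, we may replace $\Pi((\lambda\kappa)^nt)$ by $\lfloor(\lambda\kappa)^nt\rfloor$. This proves (2).
\end{proof}

\end{document}
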